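\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lcm}{\operatorname{lcm}}

\title[Fundamental cycle of the periodic box-ball system]{The skip map on a ring, and the typical and maximal fundamental cycle of the periodic box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every configuration of the periodic box-ball system returns to itself, and its return time $\tau$ is called the fundamental cycle. Mada and Tokihiro showed that on a ring of $L$ boxes with density $\rho<1/2$, almost all configurations have $\log\tau=O((\log L)^2)$. We use the skip map to find the asymptotics of $\log\tau$ for a random configuration, uniformly up to half filling. At fixed density, $\log\tau\sim(\log L)^2/\log\frac{1-\rho}{\rho}$. A transition occurs when the density is within order $L^{-1/3}$ of $1/2$, and beyond it $\log\tau\sim\frac13\Gamma(\frac23)L^{1/3}\log L$. We also show that the maximum of $\log\tau$ has exact order $\sqrt L\log L$.
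\end{abstract}

\maketitle

\section{Introduction}

The periodic box-ball system (BBS), due to \cite{YT}, is the version on a ring of the soliton cellular automaton of \cite{TS}. Fix integers $L\ge1$ and $0\le k<L/2$, and put $p:=L-2k$. Let $\Omega(L,k)$ be the set of $L$-periodic maps $\eta:\Z\to\{0,1\}$ with $k$ ones, or balls, per period. Let $S_\eta$ be a walk with increments $S_\eta(y)-S_\eta(y-1)=2\eta(y)-1$. A site $y$ is a \emph{record} if $S_\eta(y)<S_\eta(z)$ for all $z<y$. There are $p$ records per period, and $r_\eta$ denotes their indicator function. A \emph{carrier with capacity} $c\in\N\cup\{\infty\}$ moves to the right according to three rules:
\begin{itemize}
\item its load is $0$ at every record;
\item at an occupied site its load increases by one, unless it equals $c$;
\item at a vacant site its load decreases by one, unless it equals $0$.
\end{itemize}
The balls left behind by the carrier with infinite capacity form the configuration
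\[
T\eta(y):=1-\eta(y)-r_\eta(y).
\]
The map $T$ permutes $\Omega(L,k)$. The \emph{fundamental cycle} of $\eta$ is its recurrence time
\[
\tau(\eta):=\min\{t\ge1\ ;\ T^t\eta=\eta\}.
\]

An exact formula for $\tau$ as a least common multiple was found in \cite{YYT} by means of the $10$-elimination, and was generalized in \cite{KTT} through the Bethe ansatz. The formula does not reveal the size of $\tau$, which depends on the common divisors of the integers involved. For one special family of configurations, a sharp estimate of $\tau$ is even tied to the Riemann hypothesis \cite{TM}. The asymptotic problem was taken up by Mada and Tokihiro \cite{MT} at fixed density $k/L<1/2$. They proved that $\log\tau=O((\log L)^2)$ for almost all configurations, and that the maximum of $\log\tau$ is $\sqrt L$ up to a logarithmic factor. As far as we know, neither a matching lower bound for typical configurations nor the behavior near half filling has been obtained.

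The same question has appeared in graph theory. The map used in \cite{MMN} to prove that Kneser graphs are Hamiltonian is exactly $T$, and the authors of that paper point out that they do not fully understand the lengths of its cycles.

The purpose of this paper is to determine the size of $\tau$. Our tool is the skip map of Suda \cite{S}, which lowers every soliton by one. It is shown in \cite{S} that this map intertwines the time evolution, shifts the seat numbers of the carrier, and sends Markov laws to Markov laws. On a ring, the skip map shortens the ring. The lengths $L=n_0\ge n_1\ge\cdots$ of its iterates are the integers that enter the formula for $\tau$, and for a random configuration they form an explicit chain. We use this chain to study their divisors.

\subsection{Main results and organization}

Section \ref{sec:ring} is deterministic. We set up the skip map on the ring and derive from it the formula for $\tau$ and the number of configurations with given solitons. Both formulae are known \cite{YYT,KTT}. We include short proofs of the versions that we need.

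Section \ref{sec:law} concerns the lengths $n_j$ of a uniformly chosen configuration. The main new ingredient is Proposition \ref{prop:pairs}. It shows that $n_j$ is almost equidistributed in arithmetic progressions, even when all lengths outside a short window around $j$ are given.

Our main result is Theorem \ref{thm:main} in Section \ref{sec:main}. If the density is bounded away from $0$, then in probability
\[
\log\tau\sim G\log(L/G^2),
\]
where $G=G(L,k)$ is an explicit approximation to the number of distinct soliton sizes. In particular (Corollary \ref{cor:main}),
\[
\log\tau\sim
\begin{cases}
(\log L)^2\big/\log\frac{1-\rho}{\rho} & \text{if } k/L\to\rho\in(0,1/2),\\[3pt]
\frac13\Gamma(\frac23)\,L^{1/3}\log L & \text{if } p=o(L^{2/3}),
\end{cases}
\]
and the crossover between the two regimes is explicit. This is an analogue for the BBS of the Erd\H{o}s--Tur\'an law of large numbers for the order of a random permutation \cite{ET}.

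Finally, Theorem \ref{thm:max} in Section \ref{sec:max} shows that the maximum of $\log\tau$ has order $\sqrt L\log L$. We determine the constant for the maximum only within a factor of two, and we do not study the fluctuations of $\log\tau$.

\section{The skip map on the ring}\label{sec:ring}

\subsection{Definition and time evolution}

For $\eta\in\Omega(L,k)$, put $w_\eta(y):=\one\{\eta(y)\ne\eta(y+1)\}$. Let $M(\eta)$ be the number of runs of ones per period. If $y$ is a record, then $\eta(y-1)=\eta(y)=0$, and $y+1$ is either a record or occupied. Checking the four possible values of $(r_\eta(y),r_\eta(y+1))$, we get
\begin{equation}\label{eq:cons}
r_\eta(y+1)-r_\eta(y)=w_{T\eta}(y)-w_\eta(y).
\end{equation}

We call $y$ a \emph{kept site} if $\eta(y)=\eta(y-1)$. Thus the first site of every run is discarded, and all records are kept. An \emph{enumeration} is an increasing bijection $s$ from $\Z$ onto the kept sites. Then $\eta':=\eta\circ s$ belongs to $\Omega(L',k')$, where $L'=L-2M(\eta)$ and $k'=k-M(\eta)$. In particular $L'-2k'=p$. The letters alternate between kept sites, so
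\begin{align}
\eta(y)&\equiv\eta'(x)+y-s(x)\pmod 2,\qquad s(x)\le y<s(x+1),\label{eq:rec}\\
s(x+1)-s(x)&=1+w_{\eta'}(x)+2\zeta(x),\label{eq:gap}
\end{align}
for some $L'$-periodic $\zeta:\Z\to\Z_{\ge0}$. Its sum over a period is $|\zeta|=M(\eta)-M(\eta')$. Conversely, any $\eta'$, $\zeta$ and $s(0)$ define through \eqref{eq:gap} and \eqref{eq:rec} a configuration with enumeration $s$.

We put $\Psi\eta:=\eta\circ s$ for the enumeration in which $s(0)$ is the last kept site $\le0$. This is the $1$-skip map of \cite{S}, applied to a periodic configuration. Up to a shift it agrees with the $10$-elimination of \cite{YYT,MIT}. Define
\[
\eta_0:=\eta,\qquad \eta_j:=\Psi\eta_{j-1}\in\Omega(n_j,k_j),\qquad M_j:=M(\eta_j).
\]
Let $\zeta_j$ be the function $\zeta$ produced in the $j$-th step, and put $m_j:=|\zeta_j|$. Then
\begin{equation}\label{eq:n}
n_j-n_{j+1}=2M_j,\qquad m_j=M_{j-1}-M_j,\qquad n_j=p+2k_j=p+2\sum_{i>j}(i-j)m_i .
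\end{equation}
We call $(m_j)_{j\ge1}$ the \emph{content} of $\eta$. It satisfies $\sum_jjm_j=k$. Put $J:=\{j\ ;\ m_j\ge1\}$ and $h:=\max J$. Two consecutive elements $i<j$ of $J\cup\{0\}$ are called \emph{neighbours}. Let $n_j/\gamma_j$ be the least period of $\zeta_j$, and set $\gamma_0:=1$.

\begin{remark}
In the language of solitons, $m_j$ is the number of solitons of size $j$, $M_j$ is the number of solitons larger than $j$, and $h$ is the largest size. We use these words below, but only the definitions above are needed.
\end{remark}

The following two propositions describe the dynamics. The first is a ring version of the relation between $T$ and the skip map in \cite[Section 4.3]{S}. The second is the formula of \cite{YYT,KTT}.

\begin{proposition}\label{prop:evol}
Let $s$ be an enumeration for $\eta$, and let $\eta'=\eta\circ s$. Then $\tilde s:=s+r_{\eta'}$ is an enumeration for $T\eta$. Moreover $(T\eta)\circ\tilde s=T\eta'$, and the function $\zeta$ is unchanged.
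\end{proposition}

\begin{proposition}\label{prop:period}
Suppose that $k\ge1$, and put $\omega_j:=\sum_{i=1}^jp/(n_{i-1}n_i)$. Then $T^t\eta=\eta$ if and only if $t\gamma_j\omega_j\in\Z$ for all $1\le j\le h$. In particular:
\begin{enumerate}
\item $\tau(\eta)$ divides $\lcm\{n_in_j\ ;\ i<j\text{ are neighbours}\}$.
\item If $i<j$ are neighbours and $\gamma_i=\gamma_j=1$, then $n_j$ divides $\tau(\eta)\,p\,(j-i)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:evol}]
By \eqref{eq:rec}, the walks can be normalized so that $S_\eta(s(x))=S_{\eta'}(x)+\eta'(x)$ for all $x$. On $[s(x),s(x+1))$ the walk $S_\eta$ then takes only the values $S_{\eta'}(x)$ and $S_{\eta'}(x)+1$. The minimum of $S_{\eta'}$ on $(-\infty,x)$ is attained at a vacant site of $\eta'$, so it equals the minimum of $S_\eta$ on $(-\infty,s(x))$. Hence $x$ is a record of $\eta'$ if and only if $s(x)$ is a record of $\eta$.

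If $y-1$ is a record of $\eta$, then $T\eta(y-1)=T\eta(y)=0$, so $y$ is kept in $T\eta$. If $y-1$ is not a record, then by \eqref{eq:cons}, $y$ is kept in $T\eta$ exactly when it is kept in $\eta$ and is not a record. Such a site never follows a record. Therefore $\tilde s(\Z)$ is the set of kept sites of $T\eta$, and $T\eta(\tilde s(x))=T\eta'(x)$. Finally, \eqref{eq:gap} and \eqref{eq:cons} for $\eta'$ give
\[
\tilde s(x+1)-\tilde s(x)=1+w_{T\eta'}(x)+2\zeta(x).
\]
So $\tilde s$ is increasing and $\zeta$ is unchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period}]
Write $\theta^a\eta:=\eta(\cdot-a)$. Iterating Proposition \ref{prop:evol} gives an enumeration $s_t$ for $T^t\eta$ with data $(T^t\eta',\zeta)$. The mean of $s_t-s$ over a period is $pt/L'$. For $a\in\Z$, define $a'$ by
\[
\frac aL-\frac{a'}{L'}=\frac{pt}{LL'} .
\]
We claim that $T^t\eta=\theta^a\eta$ if and only if $a'\in\Z$, $T^t\eta'=\theta^{a'}\eta'$ and $\theta^{a'}\zeta=\zeta$.

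If $T^t\eta=\theta^a\eta$, then $s_t=s(\cdot-b)+a$ for some $b\in\Z$. The mean of $s(\cdot-b)-s$ is $-bL/L'$, so $b=a'$, and the three conditions follow. Conversely, under these conditions $s_t$ and $s(\cdot-a')+a$ have the same increments by \eqref{eq:gap}, and their difference has mean zero. They are therefore equal, and \eqref{eq:rec} gives $T^t\eta=\theta^a\eta$.

Apply the claim successively to $\eta_0,\dots,\eta_{h-1}$, starting from $a=0$. The shift at level $j$ is $-tn_j\omega_j$, and $\eta_h\equiv0$ is invariant under $T$ and all shifts. Hence $T^t\eta=\eta$ if and only if each $tn_j\omega_j$ is a multiple of $n_j/\gamma_j$. This is the first assertion.

If $i<j$ are neighbours, then $e\mapsto n_e$ is affine on $[i,j]$. Telescoping gives
\[
\omega_e-\omega_i=\frac{p(e-i)}{n_in_e},\qquad i\le e\le j .
\]
Taking $e=j$ proves (2). If $t$ is a multiple of all the products in (1), then $t\omega_j\in\Z$ for $j\in J$. For $i<e<j$ we have $\gamma_e=n_e$, and $tn_e\omega_e=n_et\omega_i+tp(e-i)/n_i\in\Z$. This proves (1).
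\end{proof}

\subsection{Counting configurations}

\begin{proposition}\label{prop:count}
For any nonnegative integers $(m_j)$ with $\sum_jjm_j=k$, the number of $\eta\in\Omega(L,k)$ with this content is
\begin{equation}\label{eq:count}
\frac Lp\prod_{j\ge1}\binom{n_j+m_j-1}{m_j}.
\end{equation}
For each $j\in J$, the proportion of them with $\gamma_j>1$ is at most $3(\log L)/n_j$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Fix $L'$, and let $\mathcal B$ be a shift-invariant set of pairs $(\eta',\zeta)$ that produce configurations in $\Omega(L,k)$. Count the pairs $(\eta,s)$ with data in $\mathcal B$ and $0\le s(0)<L$. Each $\eta$ has $L'$ such enumerations, and each element of $\mathcal B$ allows $L$ values of $s(0)$. So the number of such $\eta$ is $(L/L')|\mathcal B|$. By induction, if $n_0,\dots,n_{j+1}$ are prescribed, the number of configurations is
\begin{equation}\label{eq:partial}
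\frac L{n_j}\prod_{i=1}^j\binom{n_i+m_i-1}{m_i}\cdot\#\{\xi\in\Omega(n_j,k_j)\ ;\ M(\xi)=M_j\}.
\end{equation}
Taking $j=h$ gives \eqref{eq:count}.

The same argument shows that the proportion with $\gamma_j>1$ equals the corresponding proportion among all $B:=\binom{n_j+m_j-1}{m_j}$ choices of $\zeta_j$. If $\gamma_j>1$, then $\zeta_j$ has period $n_j/q$ for some prime $q\mid m_j$. The number $B_q$ of such functions satisfies $B_q^q\le B$, as one sees by concatenation. There are at most $\log_2L$ possible primes, and $B\ge n_j^2/2$ when $m_j\ge2$. The bound follows.
\end{proof}

\section{Lengths of the skipped configurations}\label{sec:law}

From now on we fix $\rho_0>0$ and let $L\to\infty$ with $\rho_0L\le k<L/2$. Under $\P$, the configuration $\eta$ is uniform on $\Omega(L,k)$. Positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, may depend on $\rho_0$. The abbreviation w.h.p.\ means with probability $1-o(1)$.

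\subsection{The mean profile}

Put $\beta:=\frac12\log\frac{L-k}k$, so that $p=L\tanh\beta$ and $\beta\le C$. Define
\begin{gather*}
\bar n_j:=p\coth((j+1)\beta),\qquad \bar k_j:=\frac{\bar n_j-p}2,\\
\bar M_j:=\frac{\bar n_j-\bar n_{j+1}}2=\frac{p\sinh\beta}{2\sinh((j+1)\beta)\sinh((j+2)\beta)},\\
\mu_j:=\bar M_{j-1}-\bar M_j=\frac{p\sinh^2\beta\,\coth((j+1)\beta)}{\sinh(j\beta)\sinh((j+2)\beta)} .
\end{gather*}
Here $\bar n_j/p$ is the mean excursion length of the $j$-skipped Bernoulli measure, computed in \cite[Section 5.4]{S}. The sequence $\mu_j$ is decreasing. We set
\begin{equation}\label{eq:G}
G:=\sum_{j\ge1}(1-e^{-\mu_j}),\qquad H:=\max\{j\ ;\ \mu_j\ge1\},\qquad b_j:=\beta+\frac1j .
\end{equation}
The next lemma is elementary, and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:profile}
For large $L$ the following hold.
\begin{enumerate}
\item For $j\ge1$,
\[
\bar n_j\asymp Lb_j,\quad \bar k_j\asymp Lb_je^{-2\beta j},\quad \bar M_j\asymp Lb_j^2e^{-2\beta j},\quad \mu_j\asymp Lb_j^3e^{-2\beta j}.
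\]
Moreover $\bar M_j\le C\bar n_j/j$ and $\mu_j\le C\bar n_j/j^2$. For $i\ge j$, we have $\bar k_i\le C(j/i)\bar k_j$, $\bar M_i\le C(j/i)^2\bar M_j$ and $\mu_i\le C(j/i)^3\mu_j$.
\item $G\asymp H$, and
\[
c\max\{\log L,\min(\beta^{-1},L^{1/3})\}\le H\le C\min\{L^{1/3},\beta^{-1}\log L\}.
\]
\item For $K\ge2$, the interval $I_K:=\{j\ge H/K\ ;\ \mu_j\ge1/K\}$ satisfies $\max I_K\le CK^{1/3}H$ and $\bar M_{\max I_K}\le CK^{-2/3}H$, with $C$ independent of $K$.
\item If $L\beta^3\to\infty$, then both $G$ and $H$ equal $(\log(L\beta^3)+O(1))/(2\beta)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:conc}
W.h.p., $|M_j-\bar M_j|\le(\bar M_j^{1/2}+\log L)\log L$ for all $j\ge0$. Also, for every $a\in\N$,
\begin{equation}\label{eq:tail}
\P(h\ge a)\le L\exp\big(-2\beta a-a(a-1)/L\big).
\end{equation}
\end{proposition}

The proof counts solitons with a carrier, as is done on the half-line in \cite{LLP,KL}.

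\begin{proof}[Proof of Proposition \ref{prop:conc}]
We use the fact that the skip map shifts the seat numbers \cite[Propositions 2.8, 2.9 and Section 4.3]{S}. It says that the runs of ones of $\eta_j$ correspond bijectively to the sites of $\eta$ at which seat number $j+1$ of the carrier becomes occupied. These are the sites at which the carrier with capacity $j+1$ completes a passage from empty to full. So $M_j$ is the number of such passages per period.

Compare this carrier with one that starts empty at site $0$. The two loads are ordered, and they agree once the smaller one is full or the larger one is empty. Hence $M_j$ differs by $O(1)$ from the number $N_j$ of round trips $0\to j+1\to0$ completed by the second carrier on $[1,L]$.

Suppose for the moment that the sites are independent and occupied with probability $\rho=k/L$. The load is then a birth-and-death chain on $\{0,\dots,j+1\}$, with stationary law $\pi(i)\propto e^{-2\beta i}$. Its round trip times $\vartheta$ are i.i.d., and the commute time identity gives
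\[
\E\vartheta=\sum_{i=0}^{j}\frac1{\rho\,\pi(i)}=\frac{2\cosh\beta\,\sinh((j+1)\beta)\sinh((j+2)\beta)}{\sinh^2\beta}=\frac L{\bar M_j}.
\]
From any state, each endpoint is reached in mean time at most $\E\vartheta$. By the Markov property, $\vartheta/\E\vartheta$ therefore has an exponential tail with absolute constants. Bernstein's inequality shows that $|N_j-\bar M_j|\le\frac12(\bar M_j^{1/2}+\log L)\log L$ outside an event of probability $Ce^{-c(\log L)^2}$. The event that there are exactly $k$ balls has probability at least $1/(L+1)$. Conditioning on it and summing over $j\le L$ proves the first assertion. For $j>L$ that assertion is trivial.

If $h\ge a$, then $M_{a-1}\ge1$, so $S_\eta$ rises by $a$ on some interval. Its length may be taken at most $L$, because the walk decreases over a period. For a given left endpoint, the reflection principle shows that this has probability
\[
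\binom L{k-a}\Big/\binom Lk\le e^{-2\beta a}\prod_{i=0}^{a-1}\Big(1-\frac ik\Big)
\]
when $a\le k$, and probability $0$ otherwise. Summing over the $L$ endpoints gives \eqref{eq:tail}.
\end{proof}

\subsection{Resampling one length}

We will use the following fact. If $f\ge0$ is summable and unimodal on $\Z$, then its total variation is at most $2\max f$. Hence, for any modulus $D$ and residue $e$,
\begin{equation}\label{eq:unimodal}
\Big|\sum_{t\equiv e\ (\mathrm{mod}\ D)}f(t)-\frac1D\sum_tf(t)\Big|\le2\max f .
\end{equation}

\begin{proposition}\label{prop:single}
For $j\ge2$, $A\ge1$ and $D\in\N$,
\[
\P\big(D\text{ divides }n_j,\ \min(m_{j-1},m_j,m_{j+1})\ge A\ \big|\ (n_i)_{i\ne j}\big)\le\frac2D+\frac C{\sqrt A}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:single}]
We may assume that $A$ is large. With the other lengths fixed, adding $2t$ to $n_j$ adds $(t,-2t,t)$ to $(m_{j-1},m_j,m_{j+1})$. Let $f(t)$ be the conditional law of $t$. By \eqref{eq:count},
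\[
\frac{f(t+1)}{f(t)}=\frac{n_{j-1}+m_{j-1}}{m_{j-1}+1}\cdot\frac{m_j(m_j-1)}{n_j(n_j+1)}\cdot\frac{n_{j+1}+m_{j+1}}{m_{j+1}+1},
\]
where all quantities are evaluated at $t$. This ratio decreases in $t$, so $f$ is unimodal.

Let $t_0$ be a point at which the three multiplicities are at least $A$. Then $n_j\ge2m_{j+1}\ge A$ as well. Within distance $\sqrt A$ of $t_0$, the logarithm of the ratio changes by $O(1/A)$ per step. So $f\ge cf(t_0)$ for $\lfloor\sqrt A\rfloor$ consecutive steps on one side of $t_0$, and hence $f(t_0)\le C/\sqrt A$.

The points $t_0$ as above form an interval. Apply \eqref{eq:unimodal} to the restriction of $f$ to this interval, with modulus $D/\gcd(D,2)$.
\end{proof}

\subsection{The case of many soliton sizes}\label{subsec:many}

In this subsection we assume that $H\ge L^{c}$ for some $c>0$. We fix $K\ge2$ and $\delta>0$, and constants may also depend on these parameters. Write $I:=I_K$, and let $I^+$ be the set of integers within distance $3H^{4/5}$ of $I$. By Lemma \ref{lem:profile}, uniformly in $j\in I^+$,
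\begin{equation}\label{eq:range}
j\asymp H,\quad b_j=H^{-1+o(1)},\quad \mu_j\ge c,\quad \bar M_j\asymp\mu_j/b_j,\quad \bar k_j\asymp\mu_j/b_j^2 .
\end{equation}
Moreover, each of $\bar n_j,\bar M_j,\mu_j$ changes by a bounded factor when $j$ changes by $O(H^{4/5})$.

\begin{proposition}\label{prop:poisson}
There is $\varepsilon=o(1)$ with the following properties.
\begin{enumerate}
\item W.h.p., for all $j\in I^+$, the ratios $M_{j-1}/\bar M_j$, $M_j/\bar M_j$, $k_j/\bar k_j$ and $n_j/\bar n_j$ lie in $[1-\varepsilon,1+\varepsilon]$.
\item We can couple $\eta$ with two families $(Z_j^-)$ and $(Z_j^+)$, each consisting of independent Poisson variables with means $(1\pm\varepsilon)\mu_j$, so that w.h.p.\ $Z_j^-\le m_j\le Z_j^+$ for all $j\in I^+$.
\end{enumerate}
\end{proposition}

When $\mu_j$ is bounded, Proposition \ref{prop:single} gives no information. The next result replaces it.

\begin{proposition}\label{prop:pairs}
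Let $j\in I$, and let $\ell$ be an integer with $L^{\delta/2}\le\ell\le2H^{4/5}$. On an extension of the probability space there are a $\sigma$-field $\mathcal G$ and an event $E\in\mathcal G$, with $\P(E)=1-o(1)$, such that the following hold.
\begin{enumerate}
\item The variables $m_j$, $(m_i)_{|i-j|>\ell}$ and $(n_i)_{|i-j|\ge\ell}$ are $\mathcal G$-measurable.
\item On $E$, the law of $n_j$ given $\mathcal G$ is within total variation distance $o(1)$ of a law $\nu$ on $[1,L]$ that satisfies
\[
\nu(D\Z)=\frac1D+O(\ell^{-4/3})\ \text{ for odd }D,\qquad \nu(D\Z)\le\frac2D+O(\ell^{-4/3})\ \text{ for all }D .
\]
\end{enumerate}
All estimates are uniform in $j$, $\ell$ and $D$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:poisson}]
Since $\bar M_j\ge H^{1-o(1)}$ and $\bar M_{j-1}/\bar M_j=1+O(b_j)$, the claims about $M_{j-1}$ and $M_j$ follow from Proposition \ref{prop:conc}.

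Put $a:=\lceil H^{5/3}\rceil$. By Lemma \ref{lem:profile} (2), either $\beta a\ge cH^{2/3}$ or $a^2/L\ge cL^{1/9}$. So $h<a$ w.h.p.\ by \eqref{eq:tail}. As $k_j=\sum_{i\ge j}M_i$ and $\bar k_j=\sum_{i\ge j}\bar M_i$, we get w.h.p.
\[
|k_j-\bar k_j|\le\sum_{i=j}^{a-1}(\bar M_i^{1/2}+\log L)\log L+\bar k_a\le C\big(j\bar M_j^{1/2}+a\big)(\log L)^2+C\frac ja\bar k_j .
\]
By \eqref{eq:range} this is $o(\bar k_j)$. Since $n_j=p+2k_j$, this proves (1).

To prove (2), condition on $n_0,\dots,n_j$, and write $M=M_{j-1}$. Suppose that $M$ and $k_j$ satisfy the bounds in (1). Then $M=o(k_j)$. The number of elements of $\Omega(n_j,k_j)$ with $M'\ge1$ runs of ones is
\[
\frac{n_j}{M'}\binom{k_j-1}{M'-1}\binom{k_j+p-1}{M'-1}.
\]
By \eqref{eq:partial}, the conditional law $f$ of $m_j$ is supported on $[0,M-1]$ and satisfies
\[
\frac{f(m+1)}{f(m)}=\frac{\lambda(m)}{m+1},\qquad \lambda(m):=\frac{(n_j+m)(M-m)(M-m-1)}{(k_j-M+m+1)(k_j+p-M+m+1)} .
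\]
The definitions give
\[
\frac{\bar n_j\bar M_j^2}{\bar k_j(\bar k_j+p)}=\mu_j\frac{\sinh(j\beta)}{\sinh((j+2)\beta)}=(1+o(1))\mu_j .
\]
Hence, after enlarging $\varepsilon$, we have $\lambda(m)\le(1+\varepsilon)\mu_j$ for all $m$ in the support, and $\lambda(m)\ge(1-\varepsilon)\mu_j$ for $m\le M/\sqrt H$.

Comparing likelihood ratios, $f$ is stochastically dominated by the Poisson law with mean $(1+\varepsilon)\mu_j$. It dominates the Poisson law with mean $(1-\varepsilon)\mu_j$ conditioned to be at most $M/\sqrt H$. Since $M/\sqrt H\ge H^{1/2-o(1)}\mu_j$, this conditioning changes the law by at most $\exp(-H^{1/3})$ in total variation. Generating the $m_j$ one after another from independent uniform variables gives the coupling.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
The idea is to move pairs of solitons lying on opposite sides of $j$, keeping the total size of each pair fixed.

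\emph{Step 1: the pairs.} Label the $M_0$ solitons in a uniformly random order. By \eqref{eq:count}, given $M_0$, the probability of a list of sizes with sum $k$ is proportional to $e^\Phi$, where
\[
\Phi:=\sum_i\sum_{t=0}^{m_i-1}\log(n_i+t).
\]
Let $\mathsf A:=[j-\ell,j-1]$ and $\mathsf B:=[j+1,j+\ell]$. Pair the first soliton with size in $\mathsf A$ with the first one with size in $\mathsf B$, the second with the second, and so on, until one side is exhausted. Call a pair with sizes $(a,b)$ \emph{long} if $|a+b-2j|\le\ell/2$. Put $u:=\lceil\ell^{2/3}\rceil$, and \emph{select} the first $u$ long pairs, or all of them if there are fewer.

Let $\mathcal G$ be generated by $M_0$, the two sets of labels with sizes in $\mathsf A$ and $\mathsf B$, the sums $a+b$ of all pairs, and the sizes of all solitons outside the selected pairs. The selection is $\mathcal G$-measurable, and (1) follows from \eqref{eq:n}. Put $n:=n_{j+\ell}$ and $U:=\sum_{|i-j|\le\ell}m_i$. Let $E\in\mathcal G$ be the event that there are at least $u$ long pairs and
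\begin{equation}\label{eq:good}
U\le C\ell n/H^2,\qquad M_{j+\ell}\le Cn/H .
\end{equation}

By Proposition \ref{prop:poisson}, w.h.p.\ each of $\mathsf A$, $\mathsf B$ and their halves nearest to $j$ contains $\asymp\ell\mu_j$ solitons. Together with Proposition \ref{prop:poisson} (1) and Lemma \ref{lem:profile} (1), this gives \eqref{eq:good} w.h.p. On the same event there are $v\ge c\ell$ pairs. Given the content, the number of pairs with both members in the nearest halves has mean at least $cv$. Its variance is at most $v$, because the two sides are sampled independently and without replacement. Such pairs are long, so Chebyshev's inequality gives $\P(E)=1-o(1)$.

\emph{Step 2: the conditional law is almost uniform.} Fix an atom of $\mathcal G$ in $E$. It is parametrized by the larger sizes $\mathsf b_1,\dots,\mathsf b_u$ of the selected pairs. These range over a product of integer intervals, each with between $\ell/2$ and $\ell$ points.

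We claim that changing one coordinate changes $\Phi$ by $O(\ell^2/H^2)$. Such a change alters each $n_i$ by at most $2\ell$, and only for $|i-j|<\ell$, where $n_i\ge n$. Write
\[
\Phi=\sum_im_i\log n_i+\sum_i\sum_{t=0}^{m_i-1}\log(1+t/n_i).
\]
Since $U=o(n)$, the second sum changes by $O(\ell U^2/n^2+U/n)=O(\ell U/n)$. In the first sum, the solitons that do not move contribute a change of $O(\ell U/n)$.

It remains to consider the term $\log(n_an_b)$ of the moving pair. Put $\varphi(i):=n+2M_{j+\ell}(j+\ell-i)$. By \eqref{eq:n}, $0\le n_i-\varphi(i)\le4\ell U$ for $|i-j|\le\ell$, both before and after the move. Furthermore,
\[
\varphi(a)\varphi(b)=\varphi\big(\tfrac{a+b}2\big)^2-M_{j+\ell}^2(b-a)^2,
\]
and $a+b$ is fixed. So $\log(n_an_b)$ changes by $O(\ell U/n+\ell^2M_{j+\ell}^2/n^2)$. The claim now follows from \eqref{eq:good}.

Let $\E_0$ denote expectation under the uniform law on the product of intervals. The bounded difference estimate \cite{McD} gives
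\[
\E_0e^{2(\Phi-\E_0\Phi)}\le\exp(Cu\ell^4/H^4)=1+O(H^{-4/15}),
\]
while $\E_0e^{\Phi-\E_0\Phi}\ge1$ by Jensen's inequality. Thus the conditional law is at $\chi^2$-distance $o(1)$ from the uniform law, and hence at total variation distance $o(1)$.

\emph{Step 3: equidistribution.} On the atom, $n_j$ equals a constant plus $2(\mathsf b_1+\dots+\mathsf b_u)$. Let $\nu$ be its law under the uniform measure. The sum $\mathsf b_1+\dots+\mathsf b_u$ then has a log-concave law with variance at least $cu\ell^2$.

A log-concave law on $\Z$ with largest atom $\sigma^{-1}$ has variance $O(\sigma^2)$. Indeed, its atoms have dropped by half at distance $\lceil2\sigma\rceil$ from the mode, and they decay geometrically on that scale afterwards. So the largest atom of the sum is $O(\ell^{-1}u^{-1/2})=O(\ell^{-4/3})$. Now (2) follows from \eqref{eq:unimodal}.
\end{proof}

\section{Fundamental cycle of a random configuration}\label{sec:main}

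Recall that $G$ is defined in \eqref{eq:G}.

\begin{theorem}\label{thm:main}
Fix $\rho_0>0$. Let $L\to\infty$ with $\rho_0L\le k<L/2$, and let $\eta$ be uniform on $\Omega(L,k)$. Then
\[
\frac{\log\tau(\eta)}{G\log(L/G^2)}\longrightarrow1\qquad\text{in probability.}
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold in probability.
\begin{enumerate}
\item If $k/L\to\rho\in(0,1/2)$, then $\log\tau\sim(\log L)^2/\log\frac{1-\rho}\rho$.
\item If $p=L^{1-a+o(1)}$ with $0<a<1/3$, then $\log\tau\sim(1-2a)(1-3a)\frac L{2p}(\log L)^2$.
\item If $p/L^{2/3}\to\lambda\in[0,\infty)$, then $\log\tau\sim\frac13\,g(\lambda)L^{1/3}\log L$, where $g(0)=\Gamma(2/3)$ and
\[
g(\lambda)=\int_0^\infty\Big(1-\exp\Big(-\frac{\lambda^3\cosh\lambda x}{\sinh^3\lambda x}\Big)\Big)dx\qquad(\lambda>0).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
In terms of solitons, there are about $G$ distinct sizes, and most of the corresponding lengths $n_j$ are close to $L/G$ on a logarithmic scale. The primes below $G$ are shared by many of these lengths, and this costs each of them a factor of about $G$. The larger primes are rarely shared.
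\end{remark}

\begin{remark}
Case (3) with $\lambda=0$ covers a configuration chosen uniformly among all those with fewer than $L/2$ balls, since $p$ is then of order $\sqrt L$. With $p=1$, it gives the length of the cycle through a random vertex in the cycle factor that \cite{MMN} constructs in the odd graph.
\end{remark}

We begin with an arithmetic lemma. Let $\Lambda$ be the von Mangoldt function, so that $\log n=\sum_{D\mid n}\Lambda(D)$, and let $\pi(R)$ be the number of primes up to $R$. We use the estimates of Chebyshev and Mertens:
\[
\pi(R)=O(R/\log R),\qquad \sum_{D\le R}\Lambda(D)=O(R),\qquad \sum_{D\le R}\frac{\Lambda(D)}D=\log R+O(1).
\]
For thresholds $R,Q\ge2$ and an interval $I\subset\N$, put
\[
y_R(n):=\sum_{D\mid n,\ D\le R}\Lambda(D),\qquad
\kappa_j:=\sum_{D\mid n_j,\ D>Q}\Lambda(D)\,\one\{D\mid n_i\text{ for some }i\in I\setminus\{j\}\}.
\]
Both $y_R(n_j)$ and $\kappa_j$ lie in $[0,\log L]$.

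\begin{lemma}\label{lem:arith}
For every $\eta$ and every $R\ge2$,
\begin{equation}\label{eq:upper}
\log\tau\le2\pi(R)\log L+\sum_{j\in J\cup\{0\}}\big(\log n_j-y_R(n_j)\big).
\end{equation}
W.h.p., for every $Q\ge 2$ and every finite interval $I$ on which $n_j\ge L^{3/5}$,
\begin{equation}\label{eq:lower}
\log\tau\ge\sum_{j\in J\cap I}\big(\log n_j-y_Q(n_j)-\kappa_j\big)-\log L-\max I .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:arith}]
By Proposition \ref{prop:period} (1), every prime power dividing $\tau$ is at most $L^2$, and $\tau$ divides $\prod_{j\in J\cup\{0\}}n_j$. Using the first fact for the primes up to $R$ and the second for the larger primes gives \eqref{eq:upper}.

Since $|J|\le\sqrt{2k}\le\sqrt L$, Proposition \ref{prop:count} shows that w.h.p.\ $\gamma_j=1$ for all $j\in J$ with $n_j\ge L^{3/5}$. On this event, Proposition \ref{prop:period} (2) shows that $\lcm\{n_j\ ;\ j\in J\cap I\}$ divides $\tau p\prod(j-i)$. Here the product runs over the neighbours $i<j$ with $j\in I$, and its logarithm is at most $\max I$. The logarithm of the least common multiple is the sum of $\Lambda(D)$ over all $D$ dividing one of these $n_j$. Retaining only those $D>Q$ that divide exactly one $n_j$ with $j\in I$ gives \eqref{eq:lower}.
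\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By passing to subsequences, we may assume that $\log H/\log L\to\alpha$. By Lemma \ref{lem:profile} (2), $\alpha\in[0,1/3]$ and $\log(L/G^2)\sim(1-2\alpha)\log L$.

\medskip
\emph{The case $\alpha=0$.} By Lemma \ref{lem:profile} (2) and (4), we have $\beta=L^{-o(1)}$ and $G\sim H\sim(\log L)/(2\beta)$. Fix a small $\delta>0$. By \eqref{eq:tail}, $h\le(1+\delta)H$ w.h.p. On that event, Proposition \ref{prop:period} (1) gives
\[
\log\tau\le(h+1)\log L\le(1+\delta+o(1))G\log L .
\]

For the lower bound, take $I:=[2,(1-\delta)H]$, $A:=L^{\delta/2}$ and $Q:=L^{\delta/5}$. For $1\le i\le(1-\delta)H+1$ we have $\mu_i\ge L^{\delta-o(1)}$ and $\bar M_{i-1}\le L^{o(1)}\mu_i$. By Proposition \ref{prop:conc}, the event $F$ that $m_i\ge A$ for all these $i$ holds w.h.p. For $j\in I$ and large $L$, Proposition \ref{prop:single} gives
\[
\E\big[\one_F(y_Q(n_j)+\kappa_j)\big]\le\sum_{D\le Q}\Lambda(D)\Big(\frac2D+\frac C{\sqrt A}\Big)+|I|\log L\Big(\frac2Q+\frac C{\sqrt A}\Big)\le\delta\log L .
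\]
Here the bound on $\kappa_j$ is a union bound over $i\in I\setminus\{j\}$ and the divisors $D>Q$ of $n_i$.

By Markov's inequality, $\sum_{j\in I}(y_Q(n_j)+\kappa_j)\le\sqrt\delta\,H\log L$ with probability at least $1-\sqrt\delta-o(1)$. Also $n_j\ge p=L^{1-o(1)}$, and $I\subset J$ on $F$. So \eqref{eq:lower} gives
\[
\log\tau\ge(1-\delta-\sqrt\delta-o(1))G\log L
\]
with probability at least $1-\sqrt\delta-o(1)$. Letting $\delta\to0$ completes this case.

\medskip
\emph{The case $\alpha>0$.} Fix $K\ge2$ and $0<\delta<\alpha/100$. Take $I:=I_K$ and $Q:=HL^{5\delta}$, so that the results of Section \ref{subsec:many} apply. We write $o_\P(x)$ for a random variable whose ratio to $x$ tends to $0$ in probability.

\emph{Step 1: the number of sizes.} We have $|J\setminus I|\le H/K+M_{\max I}$, and similarly $\sum_{j\notin I}(1-e^{-\mu_j})\le H/K+\bar M_{\max I}$. Proposition \ref{prop:poisson} (2) and Chebyshev's inequality give $|J\cap I|=\sum_{j\in I}(1-e^{-\mu_j})+o_\P(H)$. By Lemma \ref{lem:profile} (3) and Proposition \ref{prop:conc}, it follows that w.h.p.
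\begin{equation}\label{eq:sizes}
|J\setminus I|+\big||J\cap I|-G\big|\le C_0K^{-2/3}H,
\end{equation}
where $C_0$ does not depend on $K$ or $\delta$. Moreover, by Proposition \ref{prop:poisson} (1) and \eqref{eq:range}, w.h.p.
\begin{equation}\label{eq:logn}
\log n_j=(1-\alpha+o(1))\log L\qquad\text{uniformly in }j\in I .
\end{equation}

\emph{Step 2: small divisors.} We claim that for $R\in\{H,Q\}$,
\begin{equation}\label{eq:small}
\sum_{j\in J\cap I}y_R(n_j)=|J\cap I|\log R+o_\P(H\log L).
\end{equation}
Put $\xi_j:=\one\{m_j\ge1\}(y_R(n_j)-\log R)$, so that $|\xi_j|\le\log L$. Apply Proposition \ref{prop:pairs} with $\ell=\lceil H^{4/5}\rceil$. Since $\ell^{4/3}\ge H^{16/15}\ge R$, the mean of $y_R$ under $\nu$ is $\log R+O(1)$. Hence $\E[\xi_j\mid\mathcal G]=o(\log L)$ on $E$. If $|i-j|>\ell$, then $\xi_i$ is $\mathcal G$-measurable, so $\E[\xi_i\xi_j]=o((\log L)^2)$. There are only $O(H\ell)=o(H^2)$ other pairs $(i,j)$. Thus $\E(\sum_{j\in I}\xi_j)^2=o((H\log L)^2)$, which proves \eqref{eq:small}.

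\emph{Step 3: large common divisors.} We claim that
\begin{equation}\label{eq:large}
\E\kappa_j=o(\log L)\qquad\text{uniformly in }j\in I .
\end{equation}
Put $\ell_0:=\max I$ and $\ell_s:=\lceil H^{(4/5)^s}\rceil$ for $s\ge1$. Let $s_*$ be the first index with $\ell_{s_*}\le L^\delta$. Then $s_*$ is bounded, $\ell_{s_*}\ge L^{\delta/2}$, and $\ell_{s-1}\le C\ell_s^{5/4}$ for $s\ge1$.

For $1\le s\le s_*$, define $\kappa_j^{(s)}$ like $\kappa_j$, but using only those $i\in I$ with $\ell_s\le|i-j|<\ell_{s-1}$. Define $\kappa_j'$ in the same way, using those with $0<|i-j|<\ell_{s_*}$. Then $\kappa_j\le\kappa_j'+\sum_s\kappa_j^{(s)}$, and each term is at most $\log L$.

Apply Proposition \ref{prop:pairs} with $\ell=\ell_s$. The lengths $n_i$ that enter $\kappa_j^{(s)}$ are $\mathcal G$-measurable. A union bound over these $i$ and over the divisors of $n_i$ gives
\[
\E\kappa_j^{(s)}\le o(\log L)+C\ell_{s-1}\log L\,\big(Q^{-1}+\ell_s^{-4/3}\big)=o(\log L).
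\]

For $\kappa_j'$ we distinguish two cases. Suppose first that $\mu_j\le L^{3\delta}$. By \eqref{eq:n}, \eqref{eq:range} and Proposition \ref{prop:poisson} (1), w.h.p.\ all the relevant $i$ satisfy
\[
0<|n_i-n_j|\le CL^\delta\bar M_j\le CHL^{4\delta}<Q .
\]
Then no $D>Q$ divides both $n_i$ and $n_j$, so $\kappa_j'=0$. Suppose next that $\mu_j>L^{3\delta}$. By Proposition \ref{prop:poisson} (2), w.h.p.\ $m_{j-1},m_j,m_{j+1}\ge cL^{3\delta}$. Proposition \ref{prop:single} then gives
\[
\E\kappa_j'\le o(\log L)+CL^\delta\log L\,\big(Q^{-1}+L^{-3\delta/2}\big)=o(\log L).
\]
This proves \eqref{eq:large}.

\emph{Step 4: conclusion.} Use \eqref{eq:upper} with $R=H$, and note that $\pi(H)=o(H)$. By \eqref{eq:sizes}, \eqref{eq:logn} and \eqref{eq:small},
\[
\log\tau\le\big((1-2\alpha)G+C_0K^{-2/3}H\big)\log L+o_\P(H\log L).
\]
By \eqref{eq:logn}, w.h.p.\ $n_j\ge L^{3/5}$ on $I$, so \eqref{eq:lower} applies. Together with \eqref{eq:sizes}--\eqref{eq:large}, it gives
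\[
\log\tau\ge\big((1-2\alpha-5\delta)G-C_0K^{-2/3}H\big)\log L-o_\P(H\log L).
\]
Since $G\asymp H$, letting $K\to\infty$ and $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Assertions (1) and (2) follow from Lemma \ref{lem:profile} (4), with $\beta\sim p/L$ in case (2). In case (3) we have $\beta L^{1/3}\to\lambda$. For $x>0$, $\mu_{\lceil xL^{1/3}\rceil}$ tends to $\lambda^3\cosh\lambda x/\sinh^3\lambda x$, which is read as $x^{-3}$ if $\lambda=0$. Since $\mu_j\le CL/j^3$, dominated convergence gives $G\sim g(\lambda)L^{1/3}$. Finally, $\int_0^\infty(1-e^{-x^{-3}})\,dx=\Gamma(2/3)$.
\end{proof}

\section{The maximal fundamental cycle}\label{sec:max}

\begin{theorem}\label{thm:max}
Fix $\rho_0>0$. As $L\to\infty$ with $\rho_0L\le k<L/2$,
\[
\big(\tfrac12-o(1)\big)\sqrt{2k}\,\log L\le\max_{\eta\in\Omega(L,k)}\log\tau(\eta)\le(1+o(1))\sqrt{2k}\,\log L .
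\]
\end{theorem}

The new part is the lower bound. We choose solitons for which the lengths $n_j$ are the values of a quadratic polynomial. The least common multiple of such values was studied in \cite{C}, and the device of averaging over the constant term is used in \cite{RZ}.

\begin{proof}[Proof of Theorem \ref{thm:max}]
Proposition \ref{prop:period} (1) gives $\tau\le L^{|J|+1}$, and $|J|\le\sqrt{2k}$. This proves the upper bound.

Put $V:=\lfloor L^{2/3}\rfloor$, and let $a$ be the largest integer with $a(a+1)/2+a+V\le k$. Then $a\sim\sqrt{2k}$. For $1\le v\le V$, take one soliton of each of the sizes $2,3,\dots,a$ and $a+v$, and put the remaining balls into solitons of size one. By Proposition \ref{prop:count}, some $\eta^v\in\Omega(L,k)$ has this content. By \eqref{eq:n},
\[
n_{a-x}=P_v(x):=p+2v+x(x+3),\qquad 0\le x\le a-3 .
\]
For $2\le j\le a$ we have $m_j=1$, and hence $\gamma_j=1$. By Proposition \ref{prop:period} (2), each of these values $P_v(x)$ divides $p\,\tau(\eta^v)$.

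Since $P_v(x)-P_v(x')=(x-x')(x+x'+3)$, a prime larger than $2a$ divides at most one of them. Let $Y_v(x)$ be the largest divisor of $P_v(x)$ all of whose prime factors are at most $2a$. Then
\[
\log\big(p\,\tau(\eta^v)\big)\ge\sum_{x=1}^{a-3}\big(\log P_v(x)-\log Y_v(x)\big)\ge2a\log a-O(a)-\sum_{x=1}^{a-3}\log Y_v(x).
\]
For fixed $x$, an odd $D$ divides $P_v(x)$ for at most $V/D+1$ values of $v$, and an even $D$ does so for at most $2V/D+1$ values. Sum over the powers $D\le L$ of the primes up to $2a$. This gives
\[
\frac1V\sum_{v=1}^V\log Y_v(x)\le\log a+O(1)+\frac{\pi(2a)\log L}V=\log a+O(1).
\]
Hence some $v$ satisfies $\log\tau(\eta^v)\ge a\log a-O(a)$. Since $\log a\sim\frac12\log L$, the proof is complete.
\end{proof}

\appendix

\section{Estimates for the mean profile}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
(1) We have $p\asymp L\beta$ and $\beta\le C$. For $x>0$, $\sinh x\asymp xe^x/(1+x)$ and $\cosh x\asymp e^x$. Together with $\bar k_j=p/(e^{2(j+1)\beta}-1)$, these give the four orders of magnitude. The remaining bounds hold because, for $d=1,2,3$, the function $(1+x)^de^{-2x}$ is bounded and is decreasing up to a constant factor.

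(2) By (1),
\[
cLj^{-3}e^{-2\beta j}\le\mu_j\le CL\min\{j^{-3},e^{-2\beta j}\},
\]
which gives the bounds on $H$. Next, $(1-e^{-1})H\le G\le H+\bar M_H$. Since $\mu_H\asymp\mu_{H+1}$, we have $\mu_H\asymp1$. So $\bar M_H\le C/b_H\le CH$.

(3) Put $j:=\max I_K$, so that $j\ge H$. Then $1/K\le\mu_j\le C(H/j)^3$, which gives $j\le CK^{1/3}H$. Also $\bar M_j\le Cj\mu_{j+1}\le Cj/K$.

(4) For any fixed $A\ge1$, (1) shows that $\mu_{\lceil A/\beta\rceil}\to\infty$. Hence $\beta H\to\infty$ and $b_H\asymp\beta$. The relation $\mu_H\asymp1$ now reads $2\beta H=\log(L\beta^3)+O(1)$. For $j\le H$ we have $\mu_j\ge ce^{2\beta(H-j)}$, and therefore
\[
|G-H|\le\sum_{j\le H}e^{-\mu_j}+\bar M_H=O(1/\beta).\qedhere
\]
\end{proof}

\end{document}
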